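\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\YW}{\overline{Y}_W}
\newcommand{\YB}{\overline{Y}_{B_n}}
\newcommand{\Mbar}[1]{\overline{\mathcal{M}_{0,#1}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\orient}{\mathrm{or}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sech}{\mathrm{Sech}}
\newcommand{\Arcsinh}{\mathrm{Arcsinh}}

\numberwithin{equation}{section}
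\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Cohomology rings of real De~Concini--Procesi models]
{Generators, relations and characters for the cohomology of real
De~Concini--Procesi models of Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational cohomology ring of the real De~Concini--Procesi
model of every finite Coxeter group is generated in degree $1$. In type $B$
we prove that this ring is Koszul and give a presentation, which establishes
a conjecture of Henderson and Rains. In type $E$, and in type $D_n$ for
$n\geq 8$, we show that it is not quadratic. We also extend the
Henderson--Rains character formula from $W(B_n)$ to the larger group which
acts on the type-$B$ variety through its moduli interpretation.
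\end{abstract}
\maketitle

\section*{Introduction}
Etingof, Henriques, Kamnitzer and Rains \cite{ehkr} found a quadratic
presentation of the rational cohomology ring of $\Mbar{n}(\R)$, and
Khoroshkin and Willwacher \cite{kw} later proved, using graph complexes, that
this ring is Koszul. The manifold $\Mbar{n}(\R)$ is the type-$A$ member of a
family indexed by finite Coxeter groups. If $W$ is such a group, with
reflection representation $V$, the real De~Concini--Procesi model $\YW(\R)$
is the closure of the image of the hyperplane complement in
\[ \prod_{W'}\Pp(V/V^{W'}), \]
where $W'$ runs over the irreducible parabolic subgroups (see \cite{dp}).

Building on \cite{rains}, Henderson and Rains \cite{hr} determined the
rational cohomology groups of $\YW(\R)$. Their main theorem gives the graded
character of $W(B_n)$ on $H^\bullet(\YB(\R);\Q)$. They also constructed an
embedding $\pi:\YB\hookrightarrow\Mbar{2n+2}$, which reveals an additional
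involution $\sigma$ of $\YB$ commuting with $W(B_n)$, and they computed the
Lefschetz number of $\sigma$ and its action on $H^1$. They conjectured that
$\pi^*$ is surjective on the rational cohomology of the real loci, and
suggested that its kernel is generated in degree $1$. Generation in degree
$1$ is not a general feature of real De~Concini--Procesi models: it fails
for the closely related permutohedral varieties \cite{toric}. The aim of this
paper is to prove both statements about $\pi^*$, to see how far they extend
to other types, and to complete the character formula.

In Section 1 we recall the description of the cup product by poset homology,
and deduce generation in degree $1$ in type $B$ from the type-$A$ case. In
Section 2 we treat the groups of rank $4$ and the types $D_6$, $E_6$ and
$E_8$. The last three are handled by Garland's spectral method
\cite{garland}, applied to a simplicial complex of root planes weighted by
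squared volumes. No machine computation is needed.

In Theorem \ref{koszulthm} we prove that the ring is Koszul in type $B$, and
in Theorem \ref{presthm} we deduce its presentation and the conjecture of
\cite{hr}. The argument is a variant of the Koszul filtrations of \cite{ctv},
in which one step of the filtration is resolved by means of a free Lie triple
system. In type $A$ that step is absent, and one obtains a short proof of the
Koszul property established in \cite{kw}.

In Theorem \ref{genthm} we conclude that $H^\bullet(\YW(\R);\Q)$ is generated
in degree $1$ for every $W$. The Koszul property does not extend so far:
Theorem \ref{classthm} decides it for all irreducible types except $D_5$,
$D_6$ and $D_7$, which we leave open.

Finally, Theorem \ref{charthm} gives the graded character on the coset
$W(B_n)\sigma$. Together with the formula of \cite{hr}, this determines every
$H^i(\YB(\R);\Q)$ as a representation of
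$W(B_n)\times\langle\sigma\rangle$. Statements in \cite{ehkr}, \cite{hr} and
\cite{rains} are numbered as in the arXiv versions.

\section{Cup products and poset homology}
Identify $V$ with $V^*$ by an invariant inner product. A \emph{flat} is a
subspace spanned by roots; its type and its components are those of the root
system it contains. Let $\Pi_W$ be the poset of flats all of whose components
have even dimension. It is pure, with rank function $\frac12\dim$
\cite[Theorem 1.5]{hr}. Its atoms, the irreducible flats of dimension $2$,
will be called \emph{planes}.

For $F\in\Pi_W$ of dimension $2k$, let $H_k(0,F)$ be the space of cycles in
the $\Q$-span of the chains $0=F_0<\cdots<F_k=F$, the boundary being the
alternating sum of the deletions of $F_1,\cdots,F_{k-1}$. Let $\orient(F)$ be
the orientation line of $F$, and put
\[ \cH[F]=H_k(0,F)\otimes\orient(F),\qquad
\cH_W=\bigoplus_{F\in\Pi_W}\cH[F], \]
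with $\cH[F]$ in degree $k$. By \cite[Theorem 1.6]{hr}, $\cH_W$ and
$H^\bullet(\YW(\R);\Q)$ have the same dimension in each degree.

The space $\cH_W$ is a graded-commutative algebra. The product of $\cH[F]$
and $\cH[G]$ is zero if $F\cap G\neq0$. Otherwise it lies in $\cH[F\oplus G]$,
and is given by the product of the orientations and the shuffle product: two
chains $(F_i)$, $(G_j)$ multiply to the signed sum of the maximal chains made
of flats $F_i\oplus G_j$. By the K\"unneth formula, multiplication identifies
$\cH[F]$ with the tensor product of the $\cH[F']$ over the components $F'$ of
$F$. We use this without comment.

An oriented plane $X$ defines an element $e_X\in\cH[X]$. A product
$e_{X_1}\cdots e_{X_k}$ vanishes unless the $X_i$ are linearly independent,
in which case it is the cycle
\begin{equation}\label{booleqn}
z(X_1,\cdots,X_k)=\sum_{w\in S_k}\mathrm{sgn}(w)\,
(0<X_{w(1)}<X_{w(1)}\oplus X_{w(2)}<\cdots)
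\end{equation}
tensored with the product orientation. The plane $X$ also defines a class
$\alpha_X\in H^1(\YW(\R);\Q)$, the pull-back of the fundamental class of the
oriented circle $\Pp(V/X^\perp)$. Rains \cite[Theorem 3.7 and the remarks
following it]{rains} identifies the cohomology ring with twisted Whitney
homology in general. We include a proof of the special form that we need.

\begin{proposition}\label{evprop}
If $\cH_W$ is generated in degree $1$, there is an algebra isomorphism
$H^\bullet(\YW(\R);\Q)\cong\cH_W$ taking $\alpha_X$ to $e_X$. The hypothesis
holds in type $A$.
\end{proposition}
\begin{proof}
Take a saturated chain $0=F_0<\cdots<F_k$ in $\Pi_W$ and put $F_{k+1}=V$. For
generic $v_i\in F_i\cap F_{i-1}^\perp$, the point
$v_{k+1}+\epsilon v_k+\cdots+\epsilon^kv_1$ has a limit in $\YW(\R)$ as
$\epsilon\to0$. Its component at an irreducible flat $G$ is the restriction
of $v_i$ to $G$, where $i$ is minimal with $G\subseteq F_i$. With $v_{k+1}$
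fixed, this extends to a map from the torus
$\prod_{i\leq k}\Pp(F_i\cap F_{i-1}^\perp)$ to $\YW(\R)$. The pull-back of
$\alpha_X$ is the fundamental class of the $i$th circle if
$X\oplus F_{i-1}=F_i$, with the sign given by the orientations, and is zero
if there is no such $i$. So evaluation on these tori is a linear map from
cohomology to oriented chains which takes $\alpha_{X_1}\cdots\alpha_{X_k}$ to
$e_{X_1}\cdots e_{X_k}$. The first statement follows by comparing dimensions.

In type $A$ the $\alpha_X$ generate the cohomology, and the homology is
spanned by products of iterated ternary brackets
\cite[Theorems 2.9 and 2.14]{ehkr}. These are the classes of our tori. Hence
evaluation is injective, and the monomials in the $e_X$ span $\cH_W$, again
by dimension.
\end{proof}

Let $\Delta_F$ be the simplicial complex of linearly independent sets of
planes in $F$. When $\dim F=4$ it is a graph, $\cH[F]$ is the space of linear
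combinations of its vertices with sum zero, and $e_Xe_Y=\pm(X-Y)$. Thus the
linear relations among these products are the cycles of $\Delta_F$.

In type $A$, write $\cH[Q]$ for the summand belonging to the span of the
$x_a-x_b$ with $a,b\in Q$, where $|Q|$ is odd. Write $e_{abc}$ for the
generator attached to the plane with oriented basis $x_a-x_c$, $x_b-x_c$.
For $|Q|=5$ the graph $\Delta_F$ is the Petersen graph, two triples being
adjacent when they share one element. For distinct $r,m\in Q$,
\begin{equation}\label{treeeqn}
\text{the nine edges at the three vertices $\{r,m,p\}$ form a spanning tree.}
\end{equation}
By the \emph{generating function} of vector spaces depending on a finite set
$Q$ we mean $\sum\dim(\,\cdot\,)\,s^{|Q|}/|Q|!$. That of $\cH[Q]$ is
$\arcsin s$, by \cite[Theorem 2.4]{ehkr}. The next lemma is the recursion
behind the basis of \cite[Section 4]{ehkr}.

\begin{lemma}\label{typealem}
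For distinct $r,m\in Q$ we have
\[ \cH[Q]=\bigoplus e_{rmp}\,\cH[Q_r]\,\cH[Q_m]\,\cH[Q_p], \]
summed over $p\in Q\setminus\{r,m\}$ and the decompositions of $Q$ into odd
sets $Q_r\ni r$, $Q_m\ni m$, $Q_p\ni p$. Each summand is isomorphic to
$\cH[Q_r]\otimes\cH[Q_m]\otimes\cH[Q_p]$.
\end{lemma}
\begin{proof}
A nonzero monomial in $\cH[Q]$ is a tree of triples spanning $Q$. If the path
from $r$ to $m$ uses two or more triples, apply \eqref{treeeqn} to the first
two, with the pair consisting of $r$ and the point at which the path leaves
the second. This rewrites the monomial in terms of trees with shorter paths.
So the summands span, and the dimensions agree because $f=\arcsin s$
satisfies $f''=sf'^3$.
\end{proof}

In type $B_n$, let $I=\{1,\cdots,n\}$, put $x_{-i}=-x_i$ and $x_0=0$, and let
$\R^J$ be the span of the $x_j$ for $j\in J$. An element of $\Pi_{B_n}$ is
specified by a \emph{zero block} $J\subseteq I$ of even size and a partition
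of $\pm(I\setminus J)$ into pairs of opposite \emph{blocks} of odd size. It
is spanned by $\R^J$ and the $x_a-x_b$ with $a,b$ in one block. We define
$e_{abc}$ as above for distinct $a,b,c\in\{0\}\cup\pm I$, and put
$\nu_{ab}=e_{ab0}$. Then
\begin{equation}\label{lineqn}
e_{-a,-b,-c}=e_{abc},\qquad e_{a,-a,b}=\nu_{-a,b}=-\nu_{ab},\qquad
e_{a,-a,0}=0,
\end{equation}
the last by convention. The planes are the $\R^{\{i,j\}}$ and the
\emph{triangles} $\{a,b,c\}$, where $|a|,|b|,|c|$ are distinct and nonzero.
Set
\[ u=\tfrac12\arcsin 2s,\qquad\text{so that}\quad u'=\sec2u. \]
A single pair of blocks has generating function $u$. The spaces $\cH[\R^J]$
have generating function $\sec u$, as one sees from the terms of top degree
in \cite[Proposition 2.2]{hr}.

A \emph{lift} of $J$ is a set $\tilde J$ containing exactly one of $\pm j$
for each $j\in J$. The type-$A$ poset on $\{0\}\cup\tilde J$ is a subposet of
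$\Pi_{B_n}$, so its algebra is a subalgebra of $\cH_{B_n}$.

\begin{proposition}\label{typebprop}
The space $\cH[\R^J]$ is the sum of the type-$A$ subspaces
$\cH[\{0\}\cup\tilde J]$ over all lifts $\tilde J$. In particular $\cH_{B_n}$
is generated in degree $1$.
\end{proposition}
\begin{proof}
For each $C\in\Pi_{B_J}$ with empty zero block, choose $J_C\subseteq J$
meeting each pair of blocks once, so that $C\oplus\R^{J_C}=\R^J$. Let
$Z_C\subseteq\cH[\R^{J_C}]$ consist of the cycles all of whose chains are
made of coordinate subspaces. This is the top homology of the poset of even
subsets of $J_C$, whose generating function is $\sec s$ (see
\cite[Proposition 3.1]{toric}). The product $\cH[C]Z_C$ lies in
$\cH[\{0\}\cup\tilde J]$ for any lift $\tilde J$ which is a union of blocks
of $C$.

We claim that $\bigoplus_C\cH[C]\otimes Z_C\to\cH[\R^J]$ is injective. A
chain occurring in $\cH[C']Z_{C'}$ can pass through $C$ only if
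$C\subseteq C'$, since $C$ contains no coordinate vector. For $C=C'$, the
part of $h\zeta$ supported on such chains is $h\otimes\zeta$. The claim
follows by considering a maximal $C$ occurring in an element of the kernel.
Both sides have generating function $\sec u$, so the map is bijective.
\end{proof}

\section{Rank $4$ and the types $D_6$, $E_6$, $E_8$}
In this section $W$ is irreducible of rank $2k$, with $2\leq k\leq4$, and
$\Delta=\Delta_V$. For each plane $X$ choose a nonzero
$\omega_X\in\Lambda^2X$. By a theorem of Steinberg, $\Lambda^2V$ is an
absolutely irreducible representation of $W$
\cite[Ch.~V, \S2, Exercise 3]{bourbaki}, so the $\omega_X$ span it. Hence
every flat of codimension at least $2$ is independent of some plane, and
$\Delta$ is pure of dimension $k-1$.

\begin{lemma}\label{critlem}
Suppose that $\cH[F]$ is spanned by monomials for all $F\neq V$, and that
$\widetilde H_{k-2}(\Delta;\Q)=0$. Then $\cH[V]$ is spanned by monomials.
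\end{lemma}
\begin{proof}
Deleting the top term of each chain gives, up to sign, injective maps
$\partial:H_j(0,F)\to\bigoplus_GH_{j-1}(0,G)$ for $j\geq1$, with
$\partial^2=0$. With suitable signs, \eqref{booleqn} is a chain map $z$ from
the augmented chain complex of $\Delta$.

Given $\zeta\in H_k(0,V)$, write $\partial\zeta=z(c)$. Then
$z(\partial c)=0$. If $k\leq3$ this forces $\partial c=0$. If $k=4$, it says
that $\partial c=\sum_G\kappa_G$, where $\dim G=4$ and $\kappa_G$ is a cycle
of the graph $\Delta_G$. Choose a plane $X_G$ independent of $G$. The cone
$X_G*\kappa_G$ has boundary $\kappa_G$, and is killed by $z$ because
$z(\kappa_G)=0$. Subtracting these cones from $c$, we may again assume that
$\partial c=0$. Now $c=\partial b$ for some $b$, and $\zeta=z(b)$.
\end{proof}

\begin{proposition}\label{rankfourprop}
If $W$ has rank $4$, then $\Delta$ is connected.
\end{proposition}
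\begin{proof}
There are independent planes $X,Y$ whose reflections generate $W$. For a
linear diagram take $\langle\alpha_1,\alpha_2\rangle$ and
$\langle\alpha_3,\alpha_4\rangle$. For $D_4$, with central node $\alpha_2$,
take $\langle\alpha_1,\alpha_2\rangle$ and
$\langle\alpha_2+\alpha_3,\alpha_4\rangle$. A reflection in a root of $X$
fixes the vertex $X$, and similarly for $Y$, so the component of $\Delta$
containing the edge $\{X,Y\}$ is $W$-stable. The $\omega_Z$ for $Z$ in this
component therefore span $\Lambda^2V$, and every plane is adjacent to one of
these $Z$.
\end{proof}

\begin{proposition}\label{garlandprop}
If $W$ has type $D_6$, $E_6$ or $E_8$, then
$\widetilde H_{k-2}(\Delta;\Q)=0$.
\end{proposition}
\begin{proof}
Let the roots have squared length $2$, and let $\omega_X$ be the wedge of two
non-proportional roots in $X$, so that $|\omega_X|^2=3$. Give a facet of
$\Delta$ the weight $|\omega_{X_1}\wedge\cdots\wedge\omega_{X_k}|^2$, and any
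other simplex the total weight of the facets containing it. The link of a
simplex $\tau$ with $k-2$ vertices is then a weighted graph. Let $\lambda$ be
the largest eigenvalue, over all $\tau$, of its random walk acting on
functions of mean zero.

\smallskip\noindent\emph{Garland's inequality.}
It suffices to prove that $\lambda<1/(k-1)$. Indeed, let $f$ be a real
$(k-2)$-cocycle which is orthogonal to the coboundaries for the weighted
inner product. Each function $f_\tau(X)=f(\tau,X)$ has mean zero, and
$\sum_\tau\|f_\tau\|^2=(k-1)\|f\|^2$. If $a_1+\cdots+a_k=0$, then
$\sum_{i<j}(a_i+a_j)^2=(k-2)\sum a_i^2$. Applying this to the signed values
of $f$ on the boundary of each facet gives
\[ (k-2)\|f\|^2=\sum_\tau\|df_\tau\|^2\geq(1-\lambda)(k-1)\|f\|^2, \]
so $f=0$.

\smallskip\noindent\emph{A bound for $\lambda$.}
Let $G$ be the span of $\tau$, let $U=G^\perp$, and let $\bar\omega_X$ be the
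projection of $\omega_X$ to $\Lambda^2U$. Note that $\dim U=4$. Give each
vertex $X$ of the link the \emph{mass} $|\bar\omega_X|^2$, write $\E$ for the
corresponding average, and put $\xi=\bar\omega_X/|\bar\omega_X|$. By Schur's
lemma $\sum_X\omega_X\otimes\omega_X$ is a scalar, so
$\E(\xi\otimes\xi)=\frac16$. The edge weights are proportional to
$\langle\bar\omega_X,*\bar\omega_Y\rangle^2$. It follows that the vertex
weights are proportional to the masses, and that the random walk has kernel
$6\langle\xi,*\xi'\rangle^2$ with respect to $\E$.

Since $\xi$ is decomposable, $\xi=(a+b)/\sqrt2$ for unit vectors $a,b$ in the
eigenspaces $\Lambda^+,\Lambda^-$ of $*$. With $\ell(z)=(3z^2-1)/2$, the
kernel is
\[ \tfrac32(a\cdot a'-b\cdot b')^2
=1+\ell(a\cdot a')+\ell(b\cdot b')-3(a\cdot a')(b\cdot b'). \]
The last term is negative semidefinite. The middle two add up to
$\phi\cdot\phi'$, where
\[ \phi=\sqrt{\tfrac32}\,(a\otimes a-\tfrac13,\ b\otimes b-\tfrac13)
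\ \in\ \cS:=S^2_0\Lambda^+\oplus S^2_0\Lambda^- \]
and $S^2_0$ denotes traceless symmetric tensors. So the eigenvalues in
question are bounded by those of the operator $\Phi=\E(\phi\otimes\phi)$ on
the $10$-dimensional space $\cS$. Its trace is $2$, and it commutes with
every isometry of $U$ preserving the masses.

The vector $\pm\xi$ depends only on $G'=G\oplus X$. Such flats $G'$
correspond to the $2$-dimensional subspaces of $U$ which contain at least
three lines spanned by projected roots. Suppose that the component of $G'$
not contained in $G$ has rank $r$ and contains $N$ planes. By Schur's lemma
for that component, the total mass of $G'$ is $3N/\binom r2$, namely
\[ 3,\ 5,\ 7,\ 8,\ 16,\ 24\qquad\text{for}\qquad
A_2,\ A_4,\ A_6,\ D_4,\ D_6,\ E_6. \]
Likewise the total mass of the link is $96$, $144$, $720$ in types $D_6$,
$E_6$, $E_8$. Up to conjugacy there are five possibilities for $(W,G)$. In
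each we give the projected roots, with multiplicities in brackets, and list
the $G'$. The type of $G'$ is found by counting roots, and the total mass
shows that each list is complete.

\smallskip\noindent\emph{Case $(D_6,A_2)$.}
Here $U=\R^3\oplus\R\epsilon$ with $|\epsilon|^2=\frac13$, and the projected
roots are $\pm x_i\pm x_j$ [1], $\pm x_i\pm\epsilon$ [3], $\pm2\epsilon$ [3].
Under signed permutations there are three orbits: $4$ subspaces like
$\langle x_1-x_2,x_2-x_3\rangle$, of type $A_2^2$; $12$ like
$\langle x_1-\epsilon,x_2-\epsilon\rangle$, of type $A_4$; and $3$ like
$\langle x_1,\epsilon\rangle$, of type $D_4$. Identifying $\Lambda^\pm$ with
$\R^3$, we have $a=p+q$ and $b=p-q$, where up to signs $(p,q)$ is respectively
\[ \big(\tfrac1{\sqrt3}(1,1,1),\,0\big),\qquad
\big(\sqrt{\tfrac35}(0,0,1),\,\tfrac1{\sqrt5}(1,-1,0)\big),\qquad
\big(0,\,(1,0,0)\big). \]
Split $\cS$ into the parts which are even and odd under $\epsilon\mapsto
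-\epsilon$. The components of $\phi$ are
$\sqrt3(p\otimes p+q\otimes q-\frac13)$ and $\sqrt3(p\otimes q+q\otimes p)$.
Splitting each part into diagonal and off-diagonal matrices gives four
non-isomorphic absolutely irreducible summands, of dimensions $2,3,2,3$. The
traces of $\Phi$ on them are $\frac7{10},\frac25,0,\frac9{10}$. So
$\lambda\leq\frac7{20}<\frac12$.

\smallskip\noindent\emph{Cases $(E_6,A_2)$ and $(E_8,A_2^2)$.}
Here $U=\C^2$. Let $\Sigma\subset\C$ be the root system $A_2$, and
$\Omega=\Omega_+\cup\Omega_-$ the union of its two triangles of minuscule
weights. In both cases $\Sigma\times0$ and $0\times\Sigma$ occur [1]. The
other projected roots are $\Omega_+\times\Omega_+$, $\Omega_-\times\Omega_-$
[3] for $E_6$, and $\Omega\times\Omega$ [3], $\Omega\times0$,
$0\times\Omega$ [9] for $E_8$. Let $z=\xi_{12}+\xi_{34}$ and
$z'=\xi_{12}-\xi_{34}$ be the components of $a$ and $b$ along the axes fixed
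by the rotations of the two factors. In the table, $r\in\Sigma$ and the $v$'s
are in $\Omega$, and each row includes the images under the exchange of the
factors.
\[
\begin{array}{l|l|l|l}
\text{subspace}&E_6&E_8&(z^2,z'^2)\\\hline
\C\times0&2\text{ of }A_2^2&2\text{ of }E_6&(1,1)\\
\langle(r,0),(v,v')\rangle,\ r\cdot v=-1&18\text{ of }A_4&
36\text{ of }A_4A_2&(\frac15,\frac15)\\
\text{graph of an isometry}&6\text{ of }D_4&12\text{ of }D_4A_2&
(1,0),(0,1)\\
\langle(v,0),(0,v')\rangle&&9\text{ of }D_6&(0,0)\\
\langle(v_1,0),(v_2,v')\rangle,\ v_1\cdot v_2=-\frac13&&36\text{ of }A_6&
(\frac37,\frac37)
\end{array}
\]
The two values in the third row occur equally often. The masses are invariant
under multiplication of each factor by cube roots of unity for $E_6$, and by
sixth roots for $E_8$. The weights of this action on $S^2_0\Lambda^\pm$ are
$j(1,\pm1)$ for $|j|\leq2$. The components of the first half of $\phi$ with
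$|j|=0,1,2$ have squared lengths $\ell(z)^2$, $3z^2(1-z^2)$,
$\frac34(1-z^2)^2$, and similarly for the second half. On the two-dimensional
space of weight zero, $\Phi$ has eigenvalues
$\E\,\ell(z)^2\pm\E\,\ell(z)\ell(z')$.

For $E_6$ these are $\frac{11}{40}\pm\frac1{10}$. The rest of $\cS$ is the
sum of two $\Phi$-stable spaces of dimension $4$. On each of them $\Phi$ has
trace $\frac{29}{40}$ and commutes with a complex structure, so its
eigenvalues are at most $\frac{29}{80}$. Thus $\lambda\leq\frac38<\frac12$.
For $E_8$ the eigenvalues in weight zero are
$\frac{38}{175}\pm\frac{47}{700}$. The nonzero weights are distinct modulo
$6$, and give the eigenvalues $\frac{33}{175}$ and $\frac{71}{350}$. All of
these are less than $\frac13$.

\smallskip\noindent\emph{Case $(E_8,D_4)$.}
The projected roots form a root system $F_4$, with long roots [1] and short
roots [8]. Its $18$ planes of type $B_2$ give $G'$ of type $D_6$. Its $16+16$
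planes of type $A_2$ give types $D_4A_2$ and $E_6$. In the standard bases of
$\Lambda^\pm$, the vectors $a,b$ lie on coordinate axes for the former, and
on the lines through $(\pm1,\pm1,\pm1)$ for the latter. Left and right
multiplication by Hurwitz units rotate $\Lambda^+$ and $\Lambda^-$
independently by the tetrahedral group. So $\Phi$ is scalar on the diagonal
and off-diagonal parts of each $S_0^2\Lambda^\pm$, with eigenvalues
$\frac12\cdot\frac{288}{720}=\frac15$ and
$\frac13\cdot\frac{432}{720}=\frac15$.

\smallskip\noindent\emph{Case $(E_8,A_4)$.}
Here $U$ is the reflection representation of $S_5$. If $\epsilon_i$ are the
projections of the standard basis of $\R^5$, the projected roots are
$\epsilon_i-\epsilon_j$ [1], $\pm\epsilon_i$ [10],
$\pm(\epsilon_i+\epsilon_j)$ [5]. The subspaces are the $10$ of the form
$L_{ijk}=\langle\epsilon_i-\epsilon_j,\epsilon_j-\epsilon_k\rangle$, of type
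$A_4A_2$; their $10$ orthogonal complements, of type $E_6$; the $15$ of the
form $\langle\epsilon_i-\epsilon_j,\epsilon_k-\epsilon_l\rangle^\perp$, of
type $D_6$; and the $30$ of the form
$\langle\epsilon_i+\epsilon_k,\epsilon_j+\epsilon_k\rangle$, of type $A_6$.
The representation $\cS$ is induced from the $5$-dimensional irreducible
representation of the alternating group, so it is the sum of two
non-isomorphic irreducibles of dimension $5$.

We have $\phi(L)=\phi(L^\perp)$ and
$\phi\cdot\phi'=3\langle\xi,\xi'\rangle^2+3\langle\xi,*\xi'\rangle^2-1$. The
Gram matrix of the $\phi(L_{ijk})$ has entries $2,-\frac23,\frac23$ according
as the triples share $3,2,1$ elements. The Petersen graph has eigenvalues
$3,1,-2$ with multiplicities $1,5,4$, so this matrix has rank $5$ and nonzero
eigenvalue $4$. Therefore the $\phi(L_{ijk})$ span one summand $\cS_1$, and
the projection of any $\phi$ to $\cS_1$ has squared length
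$\frac14\sum(\phi\cdot\phi(L_{ijk}))^2$. For the subspaces of type $D_6$ the
ten inner products are $0$ (four times), $-1$ (twice) and $\frac12$ (four
times), giving $\frac34$. For those of type $A_6$ we obtain some
$c\in[0,2]$. So the trace of $\Phi$ on $\cS_1$ is
\[ \frac{270\cdot2+240\cdot\frac34+210c}{720}\in[1,\tfrac{19}{12}], \]
and both eigenvalues of $\Phi$ are at most $\frac{19}{60}<\frac13$.
\end{proof}

\begin{corollary}\label{lowcor}
If $F$ is an irreducible flat in $\Pi_W$, for any $W$, and $F$ is not of type
$D_{2k}$ with $k\geq4$, then $\cH[F]$ is spanned by monomials.
\end{corollary}
\begin{proof}
Types $A$ and $B$ were treated in Section 1, and rank $2$ is trivial. Apply
Lemma \ref{critlem} first in rank $4$, then to $D_6$ and $E_6$, and then to
$E_8$.
\end{proof}

\section{The Koszul property in type $B$}
In this section $\cH=\cH_{B_n}$, and modules are graded right modules. A
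module $M$ is \emph{linear} if $\Tor^{\cH}_i(M,\Q)$ is concentrated in degree
$i$ for all $i$. The algebra is Koszul if $\Q$ is linear, and a Koszul
algebra is quadratic (see \cite{pp}). For $K\subseteq I$ put
\[ M_K=\cH\Big/\bigoplus_{F\cap\R^K\neq0}\cH[F]. \]
The surviving flats are those for which the elements of $K$ lie in distinct
pairs of blocks, and not in the zero block. Thus $M_\emptyset=\cH$ and
$M_I=\Q$. As a function of $I\setminus K$, the module $M_K$ has generating
function $e^u\sec u\,(\sec2u)^{|K|}$. If $X$ is a plane with
$X\oplus\R^K=\R^{K'}$, then left multiplication by $e_X$ induces a map
$M_{K'}(-1)\to M_K$, where $(-1)$ raises degrees by one.

Fix $K$ and $m\in I\setminus K$, and put $K^+=K\cup\{m\}$ and
$S=I\setminus K^+$. There is an exact sequence of modules
\begin{equation}\label{seseqn}
0\to N_0\oplus\bigoplus_{r\in\pm K}N_r\to M_K\to M_{K^+}\to0,
\end{equation}
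where $N_r$ is the part of $M_K$ belonging to flats which contain $x_m-x_r$.
For $r\neq0$, Lemma \ref{typealem} applied to the block of $m$ shows that the
elements $e_{rmp}$ give an isomorphism
\begin{equation}\label{nreqn}
N_r\cong\bigoplus_{p\in\pm S}M_{K^+\cup\{|p|\}}(-1).
\end{equation}
The same lemma and Proposition \ref{typebprop} show that $N_0$ is generated
by the $\nu_{mp}$ with $p\in S$. Here the sum is not direct, and our main
task is to resolve $N_0$.

Let $\ff$ be the free Lie algebra over $\Q$ on generators $y_a$,
$a\in\pm S$, and let $\ff^{\mathrm{odd}}$ be its part of odd degree. Grade
$\ff$ by $\N^S$, giving $y_i$ and $y_{-i}$ the same degree. For an
$\N^S$-graded space $L$ and $P\subseteq S$, write $L(P)$ for the component
whose degree is the indicator function of $P$. For a triangle $\{a,b,c\}$ in
$\pm S$, let $\mu_{abc}$ be the derivation of $\ff$ given by
\[ y_a\mapsto[y_a,[y_b,y_c]],\qquad y_{-a}\mapsto[y_{-a},[y_{-b},y_{-c}]] \]
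and the cyclic permutations of these formulae, and killing the other
generators. It depends only on the oriented plane $X$, so we also write
$\mu_X$. These derivations come from the homomorphism to the Drinfeld--Kohno
Lie algebra constructed in \cite[Section 3]{ehkr}.

Derivations with disjoint supports commute, and the Jacobi identity gives
$\mu_{abc}(y_a+y_b+y_c)=0$. If $a,b,c,p,q$ have distinct absolute values, then
\begin{equation}\label{flateqn}
[\mu_{abc},\,\mu_{apq}+\mu_{bpq}+\mu_{cpq}]=0.
\end{equation}
Indeed, the second derivation acts on $y_a,y_b,y_c$ as
$[\,\cdot\,,[y_p,y_q]]$, and its values on $y_p,y_q$ involve $y_a,y_b,y_c$
only through their sum.

For $P\subseteq Q\subseteq S$, let $R(P,Q)$ be the sum of the $\cH[F]$ over
the flats $F$ with empty zero block such that $F\oplus\R^P=\R^Q$. Let $L$ be
a graded subquotient, stable under all $\mu_X$, of a direct sum of tensor
powers of $\ff$. If a triangle $X$ has exactly one vertex in $\pm P'$, write
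$P'+X$ for the union of $P'$ and the absolute values of its vertices. Then
$\mu_X$ maps $L(P')$ to $L(P'+X)$. Define
\begin{equation}\label{cxeqn}
\cC(L)_Q=\bigoplus_{P\subseteq Q}L(P)^*\otimes R(P,Q),\qquad
d(\eta\otimes h)=\sum\eta\mu_X\otimes e_Xh,
\end{equation}
where for $\eta\in L(P)^*$ the sum is over the pairs $(P',X)$ with $P'+X=P$.

To see that $d^2=0$, group its terms by the flat spanned by the two
triangles. For a flat of type $A_2^2$ the two orders cancel. For a flat of
type $A_4$ we obtain $\sum[\mu_X,\mu_Y]\otimes e_Ye_X$, summed over the edges
of the Petersen graph. The planes $\{a,p,q\}$, $\{b,p,q\}$, $\{c,p,q\}$
combine with $\{a,b,c\}$ to give the same orientation, so the coefficient of
the vertex $\{a,b,c\}$ is the left-hand side of \eqref{flateqn} up to sign.

The functor $\cC$ is contravariant and exact. Separating the blocks which
belong to the two factors gives an isomorphism of complexes
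\begin{equation}\label{kunnetheqn}
\cC(L\otimes L')_Q\cong\bigoplus_{Q=Q_1\sqcup Q_2}
\cC(L)_{Q_1}\otimes\cC(L')_{Q_2}.
\end{equation}

\begin{lemma}\label{freelem}
The homology of $\cC(\ff^{\mathrm{odd}})_Q$ is concentrated in $|P|=1$.
\end{lemma}
\begin{proof}
Fix $j\in Q$. The terms with $j\notin P$ form a subcomplex, so
$\cC(\ff^{\mathrm{odd}})_Q$ is the cone of a chain map $d'$ from the terms
with $j\in P$ to those with $j\notin P$. For $j\notin P'$, Lemma
\ref{typealem} gives
\[ R(P',Q)=\bigoplus_{r,p}e_{rjp}\,R(P'\cup\{j,|p|\},Q), \]
with $r\in\pm P'$ and $p\in\pm(Q\setminus(P'\cup\{j\}))$. Hence $d'$ is the
direct sum, over $P\ni j$, of the identity of $R(P,Q)$ tensored with the
transpose of
\[ (\mu_{rjp}):\ \bigoplus_{r,p}\ff(P\setminus\{j,|p|\})\to\ff(P), \]
where $r,p\in\pm(P\setminus\{j\})$ have distinct absolute values. The
$(r,p)$ summand has a basis of monomials
$\ad\,y_{a_1}\cdots\ad\,y_{a_l}(y_{\pm r})$, which $\mu_{rjp}$ sends to
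\[ -\,\ad\,y_{a_1}\cdots\ad\,y_{a_l}\,\ad\,y_{\pm r}\,\ad\,y_{\pm p}
(y_{\pm j}), \]
with the three signs equal. If $|P|\geq3$, these elements run through the
corresponding basis of $\ff(P)$ exactly once. So $d'$ is surjective, and its
kernel is the term $P=\{j\}$.
\end{proof}

Let $\fp\subset\ff^{\mathrm{odd}}$ be the $(-1)$-eigenspace of the
automorphism $y_a\mapsto y_{-a}$. It is a Lie triple system, and is a direct
summand of $\ff^{\mathrm{odd}}$ compatibly with the $\mu_X$. Put
$\fq=\fp/[\fp,[\fp,\fp]]$.

\begin{lemma}\label{ltslem}
The homology of $\cC(\fq)_Q$ is concentrated in $|P|=1$, and has generating
function $\tan u$.
\end{lemma}
\begin{proof}
By the Shirshov--Witt theorem \cite[Chapter 2]{reutenauer}, the graded
subalgebra $\fp\oplus[\fp,\fp]$ of $\ff$ is freely generated by any graded
complement of its derived algebra, and hence by a copy of $\fq$ in $\fp$. So
$\fp$ is the odd part of the free Lie algebra on $\fq$, which is the free Lie
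triple system on $\fq$.

The operad of Lie triple systems, that is, the suboperad of the Lie operad
consisting of the operations of odd arity, is Koszul \cite{dmr}. Its Koszul
complex \cite[Section 6.6]{lv} therefore gives an exact sequence
\[ \cdots\to T_2(\fp)\to T_1(\fp)\to\fp\to\fq\to0, \]
in which $T_i$ is a Schur functor of degree $2i+1$. The maps are built from
the triple bracket, so they commute with derivations. Now $T_i(\fp)$ is a
direct summand of a sum of copies of $(\ff^{\mathrm{odd}})^{\otimes(2i+1)}$.
By \eqref{kunnetheqn} and Lemma \ref{freelem}, the homology of
$\cC(T_i(\fp))_Q$ is concentrated in $|P|=2i+1$. Place the terms with
$|P|=2l+1$ in homological degree $l$. In the exact sequence of complexes
\[ 0\to\cC(\fq)_Q\to\cC(\fp)_Q\to\cC(T_1(\fp))_Q\to\cdots, \]
$H_l(\cC(\fq)_Q)$ is built from subquotients of the groups
$H_{l+i}(\cC(T_i(\fp))_Q)$, $i\geq0$, where $T_0(\fp)=\fp$. These vanish for
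$l>0$.

For $|P|$ odd we have $\dim\fp(P)=2^{|P|-1}(|P|-1)!$. So the generating
function $g$ of $\fq$ satisfies
$\operatorname{artanh}g=\frac12\operatorname{artanh}2s$. Inserting the signs
$(-1)^l$ turns $g$ into $\tan(\frac12\arctan2s)$. To obtain the Euler
characteristic of \eqref{cxeqn}, we replace $s$ by $su'=\frac12\tan2u$, which
gives $\tan u$.
\end{proof}

\begin{proposition}\label{resprop}
The module $N_0$ has a resolution whose $l$th term, for $l\geq0$, is
\[ \bigoplus_{P\subseteq S,\ |P|=2l+1}\fq(P)^*\otimes M_{K^+\cup P}(-l-1). \]
\end{proposition}
\begin{proof}
Define the differential by the formula in \eqref{cxeqn}. Separating the
blocks which meet $\pm P$ identifies the resulting complex with
$\bigoplus_Q\cC(\fq)_Q\otimes M_{K^+}^{I\setminus Q}$, where the superscript
indicates the set of coordinates used. By Lemma \ref{ltslem}, it has homology
only for $l=0$. As a function of $S$, this homology has generating function
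\[ \tan u\cdot e^u\sec u\,(\sec2u)^{|K|+1}=(\sec u)'\,e^u(\sec2u)^{|K|}, \]
which is that of $N_0$.

The space $\fq(\{p\})$ is spanned by $\bar y_p=y_p-y_{-p}$. The map
$\bar y_p^*\otimes h\mapsto\nu_{mp}h$ from the term $l=0$ to $N_0$ is
surjective, so it remains to show that it kills the image of $d$. Renumbering
so that $P=\{1,2,3\}$, we need
\[ \Theta=\sum_{p,X}\mu_X(\bar y_p)\otimes\nu_{mp}e_X\ \in\
[\fp,[\fp,\fp]]\otimes\cH[\R^{P\cup\{m\}}]. \]
Here $X$ runs over the four oriented triangles
$(\varphi_11,\varphi_22,\varphi_33)$, with signs $\varphi_p$ normalized by
$\varphi_1\varphi_2\varphi_3=1$. For the orientation
$x_m\wedge x_1\wedge x_2\wedge x_3$ we have
$\nu_{mp}e_X=\varphi_p(\R^{\{m,p\}}-X)$. The coefficient of $X$ in $\Theta$
is $-\mu_X(\sum_p\varphi_p\bar y_p)$, which is zero by the Jacobi identity.
The coefficient of $\R^{\{m,1\}}$ is
$\sum_X\varphi_1\mu_X(\bar y_1)=[\bar y_1,[\bar y_2,\bar y_3]]$, and the
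other two are its cyclic permutations.
\end{proof}

\begin{theorem}\label{koszulthm}
Every $M_K$ is linear. In particular, $H^\bullet(\YB(\R);\Q)$ is a Koszul
algebra.
\end{theorem}
\begin{proof}
We show that $\Tor_i(M_K,\Q)$ is concentrated in degree $i$, by induction on
$i$ and, for fixed $i$, on $|K|$. The cases $i=0$ and $K=\emptyset$ are clear.
By \eqref{seseqn}, $\Tor_i(M_{K^+},\Q)$ is built from subquotients of
$\Tor_i(M_K,\Q)$ and of the $\Tor_{i-1}(N_r,\Q)$, $r\in\{0\}\cup\pm K$. By
\eqref{nreqn} and Proposition \ref{resprop}, the latter are built from
subquotients of groups $\Tor_{i-1-l}(M_{K'}(-l-1),\Q)$ with $l\geq0$. All of
these lie in degree $i$ by induction. Finally take $K=I$, and use
Propositions \ref{evprop} and \ref{typebprop}.
\end{proof}

It follows from \cite[Proposition 5.2]{py} that $\YB(\R)$ is a rational
$K(\pi,1)$ space. In type $A$ one can define $M_K$ for nonempty $K$ by
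requiring the elements of $K$ to lie in distinct blocks. There is then no
summand $N_0$, so Lemma \ref{typealem} and the induction above already prove
the Koszul property.

We now identify the relations. Label the marked points of $\Mbar{2n+2}$ by
$\pm I$, $0$ and $\infty$, so that $\pi$ places the point $a$ at $x_a$. By
\cite[Proposition 2.3 and Theorem 2.9]{ehkr},
$H^\bullet(\Mbar{2n+2}(\R);\Q)$ is the graded-commutative algebra on
alternating generators $\omega_{abc\infty}$, where $a,b,c\in\{0\}\cup\pm I$,
subject to relations which $\pi^*:\omega_{abc\infty}\mapsto e_{abc}$ carries
to
\begin{equation}\label{releqn}
\begin{gathered}
e_{abc}e_{abd}=0,\\
e_{abc}e_{cdf}+e_{bcd}e_{dfa}+e_{cdf}e_{fab}+e_{dfa}e_{abc}+e_{fab}e_{bcd}=0
\end{gathered}
\end{equation}
for distinct $a,b,c,d,f$. On any five indices, the relations of the second
kind span the cycles of the Petersen graph.

\begin{theorem}\label{presthm}
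The ring $H^\bullet(\YB(\R);\Q)$ is the graded-commutative algebra on
alternating generators $e_{abc}$ of degree $1$, for distinct
$a,b,c\in\{0\}\cup\pm I$, with defining relations \eqref{lineqn} and
\eqref{releqn}. In particular $\pi^*$ is surjective, and its kernel is
generated in degree $1$.
\end{theorem}
\begin{proof}
Modulo \eqref{lineqn} there is one generator for each plane. By Theorem
\ref{koszulthm} it suffices to account for the relations of degree $2$. Two
planes with nonzero intersection can be written as triples with two common
elements, so the vanishing of their product is of the first kind in
\eqref{releqn}. The other relations are the cycles of the graphs $\Delta_F$
with $\dim F=4$. There are none if $F$ is reducible, and type $A_4$ is
covered by \eqref{releqn}. So let $F=\R^J$, with $J=\{1,2,3,4\}$, and work
with edges of $\Delta_F$ modulo the cycles coming from \eqref{releqn}.

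An edge between two triangles has the form $\{a,b,c\}$, $\{a,-b,d\}$. By
\eqref{treeeqn} for the set $\{b,-b,a,c,d\}$ and the pair $b,-b$, it is
equivalent to a sum of edges each having a vertex $\R^{\{i,j\}}$. Such an
edge lies in the Petersen graph of $\{0\}\cup\tilde J$ for a lift
$\tilde J\ni1$. By \eqref{treeeqn} for the pair $0,1$, it is equivalent to a
sum of edges at the three vertices $\R^{\{1,p\}}$. Among these last edges,
the only cycles are those of the complete bipartite graph between the three
$\R^{\{1,p\}}$ and the four triangles
$Y=\{\varphi_22,\varphi_33,\varphi_44\}$.

It therefore suffices to show that the path $\R^{\{1,2\}},Y,\R^{\{1,3\}}$ is
independent of $Y$ up to equivalence, the other pairs being similar. It forms
a pentagon, in the Petersen graph of $\{0,1\}\cup Y$, with the path
\[ \R^{\{1,2\}},\quad\{1,\varphi_33,\varphi_44\},\quad\R^{\{2,4\}},\quad
\R^{\{1,3\}}. \]
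So it does not depend on $\varphi_2$. By symmetry it does not depend on
$\varphi_3$, and these two sign changes permute the four triangles
transitively.
\end{proof}

\section{Generators and relations in the other types}
The poset $\Pi_{D_n}$ is the subposet of $\Pi_{B_n}$ in which the zero block
does not have size $2$. So $\cH_{D_n}$ is a subalgebra of $\cH_{B_n}$, and
its planes are the triangles. For $i<j$, define
\[ \res_{ij}:\cH_{B_n}\to\cH_{B_{I\setminus\{i,j\}}} \]
by retaining the chains whose first step is $\R^{\{i,j\}}$ and passing to the
quotient by this plane. Then
\begin{equation}\label{kereqn}
\cH_{D_n}=\bigcap_{i<j}\ker(\res_{ij}).
\end{equation}
Indeed, suppose that a cycle involves a chain through a flat $G$ with zero
block $\{i,j\}$. Fixing the part of that chain above $G$ leaves a nonzero
element of $\cH[G]$. By the K\"unneth formula, this involves a chain starting
with $\R^{\{i,j\}}$.

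Let $\mathcal E$ be the exterior algebra on the triangles. Setting
$x_i=x_j=0$ defines a surjective homomorphism
$\theta_{ij}:\mathcal E\to\cH_{B_{I\setminus\{i,j\}}}$, which kills the
triangles having two vertices in $\{\pm i,\pm j\}$. By \eqref{booleqn}, for
$f\in\mathcal E$ we have $\res_{ij}(\nu_{ij}f)=\theta_{ij}(f)$, while all
other residues of $\nu_{ij}f$, and all residues of $f$, are zero.

\begin{theorem}\label{genthm}
For every finite Coxeter group $W$, the ring $H^\bullet(\YW(\R);\Q)$ is
generated by the classes $\alpha_X$ of degree $1$.
\end{theorem}
\begin{proof}
By Proposition \ref{evprop} and Corollary \ref{lowcor}, it remains to show
that the image $\mathcal D$ of $\mathcal E$ in $\cH_{D_n}$ is everything. We
know this in degrees at most $3$.

The pentagon used in the proof of Theorem \ref{presthm} expresses
$\nu_{13}\nu_{24}$ through products with only one factor $\nu$. Hence
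$\cH_{B_n}=\mathcal D+\sum_{i<j}\nu_{ij}\mathcal D$. If
$f_0+\sum\nu_{ij}f_{ij}$ lies in $\cH_{D_n}$, then $\theta_{ij}(f_{ij})=0$
for all $i<j$. So it is enough to show that
$\nu_{ij}\ker(\theta_{ij})\subseteq\mathcal D$. Since the target of
$\theta_{ij}$ is quadratic, its kernel is generated by elements $f$ of degree
at most $2$. For such $f$, \eqref{kereqn} shows that $\nu_{ij}f$ is an
element of $\cH_{D_n}$ of degree at most $3$, so it lies in $\mathcal D$.
\end{proof}

\begin{theorem}\label{classthm}
Let $W$ be irreducible.
\begin{enumerate}
\item If $W$ has type $A$ or $B$, or has rank at most $4$, then
$H^\bullet(\YW(\R);\Q)$ is Koszul.
\item If $W$ has type $E_6$, $E_7$, $E_8$, or $D_n$ with $n\geq8$, then
$H^\bullet(\YW(\R);\Q)$ is not quadratic, and so is not Koszul.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), type $A$ is the theorem of \cite{kw} and type $B$ is Theorem
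\ref{koszulthm}. In rank at most $3$ all products of generators vanish. In
rank $4$, for any monomial order, the standard monomials of degree $2$ form a
spanning tree of $\Delta_V$. As a tree has no cycle of length $3$, every
cubic monomial is divisible by a non-standard quadratic one. So the relations
have a quadratic Gr\"obner basis, and the algebra is Koszul.

In type $E$, choose a flat of type $E_6$ and write it as an orthogonal sum of
three planes $X_1,X_2,X_3$. The roots of this flat outside the $X_i$ are the
elements of $\Omega_+^3\cup\Omega_-^3$, in the notation of Section 2. Two
elements of $\Omega_+^3$ differing in every coordinate span a plane $Y$ such
that any three of $X_1,X_2,X_3,Y$ are independent. The alternating sum of the
four cycles \eqref{booleqn} is killed by the injective map $\partial$. This
gives a cubic relation involving $e_{X_1}e_{X_2}e_{X_3}$. On the other hand,
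each $X_i\oplus X_j$ has type $A_2^2$, so no quadratic relation involves
$e_{X_i}e_{X_j}$. Hence no element of the ideal generated by the quadratic
relations involves $e_{X_1}e_{X_2}e_{X_3}$.

In type $D_n$, assign to a monomial in $\mathcal E$ the partition of $I$
generated by the supports of its triangles. The quadratic relations are
spanned by monomials and by cycles in flats of type $A_4$ or $D_4$, and all
of these are homogeneous for this grading. So if $\cH_{D_n}$ were quadratic,
it would inherit the grading. Put $\kappa=e_{134}-e_{234}$ and
$\kappa'=e_{578}-e_{678}$, and
\[ \zeta=\nu_{12}\kappa,\qquad\zeta'=\nu_{56}\kappa',\qquad
\delta=\nu_{12}\nu_{56}-\nu_{12}e_{156}+\nu_{56}e_{512}. \]
By \eqref{kereqn}, these three elements lie in $\cH_{D_n}$. Each belongs to a
flat of type $D_4$, and so is a combination of products of two overlapping
triangles. A calculation in $\cH_{B_n}$ gives
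\[ \zeta\zeta'=\zeta e_{156}\kappa'+\zeta'e_{512}\kappa-\delta\kappa\kappa'. \]
The left-hand side has parts $\{1,2,3,4\}$ and $\{5,6,7,8\}$, whereas each
term on the right has the part $\{1,\cdots,8\}$. But $\zeta\zeta'\neq0$,
because its restriction to the chains through $\R^{\{1,2,3,4\}}$ is
$\zeta\otimes\zeta'$, and both factors are nonzero.
\end{proof}

We do not know whether the rings of types $D_5$, $D_6$ and $D_7$ are Koszul.

\section{The $W(B_n)\times\langle\sigma\rangle$-action on the cohomology}
The involution $\sigma$ exchanges the marked points $0$ and $\infty$, and
acts on the hyperplane complement by inverting all coordinates. By
\cite[Proposition 4.4]{hr},
\begin{equation}\label{sigmaeqn}
\sigma(\nu_{ab})=-\nu_{ab},\qquad
\sigma(e_{abc})=e_{abc}-\nu_{ab}-\nu_{bc}-\nu_{ca}
\end{equation}
for each triangle $\{a,b,c\}$. By Proposition \ref{typebprop}, these formulae
determine the action on the whole ring.

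From now on $x_i$ and $y_i$ denote indeterminates of degree $i$, as in
\cite[Section 3]{hr}. For a representation $M$ of
$W(B_n)\times\langle\sigma\rangle$, put
\[ \ch^\sigma(M)=\frac1{2^nn!}\sum_{w\in W(B_n)}\tr(w\sigma,M)
\prod_{i\geq1}x_i^{a_i(w)}y_i^{b_i(w)}, \]
where $a_i(w)$ and $b_i(w)$ count the positive and negative cycles of length
$i$. Define $\ch(M)$ in the same way, omitting $\sigma$. Let
$\Exp_B=\exp\sum_i(x_i+y_i)/2i$, let $\Sech_B$ be the reciprocal of its even
part, and let $\Arcsinh$ be the plethystic inverse of the odd part of
$\exp\sum_ip_i/i$. Write $\sim$ for twisting by the sign character and
$\circ$ for plethysm, and set
\[ \mathsf Z=\Sech_B^\sim\circ\Arcsinh^\sim\circ t^{1/2}p_1,\qquad
\mathsf E=\Exp_B\circ t^{-1/2}\Arcsinh^\sim\circ t^{1/2}p_1. \]
The main theorem of \cite{hr}, Theorem 3.2 there, states that
\[ \sum_{n,i\geq0}\ch(H^i(\YB(\R);\Q))\,(-t)^i=\mathsf Z\,\mathsf E, \]
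where $\YB$ is a point for $n\leq1$. The factor $\mathsf Z$ consists of the
terms with $n=2i$, so it is the series of the spaces $\cZ(J)=\cH[\R^J]$. The
factor $\mathsf E$ is the series of the flats with empty zero block. Let
$\psi_k$ be the continuous ring homomorphism given by $x_i\mapsto x_{ki}$,
$y_i\mapsto y_{ki}$, $t\mapsto t^k$.

\begin{theorem}\label{charthm}
We have
\[ \sum_{n,i\geq0}\ch^\sigma(H^i(\YB(\R);\Q))\,(-t)^i
=\frac{\psi_2(\mathsf Z)}{\mathsf Z}\,\mathsf E. \]
\end{theorem}
\begin{proof}
By \eqref{sigmaeqn}, $\sigma$ preserves the subalgebra $\cH_{B_J}$ for each
$J$, and hence preserves $\cZ(J)$, which is its part of degree $|J|/2$.
Filter $\cH_{B_n}$ by the size of the zero block. Suppose that $z\in\cZ(J)$
and that $h$ is a product of triangles on $I\setminus J$. Then
$\sigma(zh)-\sigma(z)h$ is a sum of terms with larger zero block. So the
required series is $\mathsf Z^\sigma\mathsf E$, where $\mathsf Z^\sigma$ is
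the $\sigma$-twisted series of $\cZ$.

The products $\cZ(J_1)\otimes\cZ(J_2)\to\cZ(J_1\sqcup J_2)$ commute with
$\sigma$. Let $\fw(J)$, for $J\neq\emptyset$, be the quotient of $\cZ(J)$ by
the products with $J_1,J_2\neq\emptyset$. We claim that $\sigma=-1$ on
$\fw(J)$. Consider a nonzero monomial in $\cZ(J)$, and the hypergraph on $J$
formed by the supports of its factors. A connected component containing $l$
factors $\nu$ and $l'$ triangles has at most $1+l+2l'$ vertices. By
independence it has at least $2l+2l'$, so $l\leq1$. Hence a monomial with two
or more factors $\nu$ vanishes in $\fw(J)$. By Proposition \ref{typebprop},
$\cZ(J)$ is spanned by monomials with at least one such factor. So $\fw(J)$
is spanned by monomials with exactly one, and \eqref{sigmaeqn} proves the
claim.

Restricting a cycle to the chains through $\R^{J_1}$ defines coassociative
coproducts $\cZ(J_1\sqcup J_2)\to\cZ(J_1)\otimes\cZ(J_2)$. They are
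multiplicative: a shuffle of chains in $\R^{J'}$ and $\R^{J''}$, with $J'$
and $J''$ disjoint, can pass through $\R^{J_1}$ only if the two chains pass
through $\R^{J_1\cap J'}$ and $\R^{J_1\cap J''}$. So for any
finite-dimensional representation $U$ of $\{\pm1\}$, the space
\[ \cZ[U]=\bigoplus_n\big(\cZ(\{1,\cdots,n\})\otimes U^{\otimes n}
\big)_{W(B_n)} \]
is a connected graded-commutative Hopf algebra over $\Q$. By Leray's theorem
\cite[Theorem 7.5]{mm}, it is the free graded-commutative algebra on any lift
of its indecomposables $\fw[U]$. We may choose the lift equivariantly for
$\sigma$ and for the automorphism group of $U$.

The characters of this group, for varying $U$, determine the series, and
$\psi_k$ corresponds to the $k$th Adams operation. If $\mathsf w$ is the
series of $\fw$, we conclude that
\[ \mathsf Z=\exp\sum_{k\geq1}\frac{\psi_k(\mathsf w)}k,\qquad
\mathsf Z^\sigma=\exp\sum_{k\geq1}\frac{(-1)^k\psi_k(\mathsf w)}k. \]
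Therefore $\mathsf Z\,\mathsf Z^\sigma=\psi_2(\mathsf Z)$.
\end{proof}

\begin{corollary}
For $n\geq1$, put $f_n(s)=(1+s)\prod_{j=1}^{n-1}(1+(2n+1-4j)s)$. Then
\[ \sum_{i\geq0}\tr(\sigma,H^i(\YB(\R);\Q))\,(-t)^i
=\tfrac12\big(f_n(t^{1/2})+f_n(-t^{1/2})\big). \]
\end{corollary}
\begin{proof}
Set $x_1=x$, and all other $x_i$ and $y_i$ equal to zero. Then
$\psi_2(\mathsf Z)$ becomes $1$, and the series of Theorem \ref{charthm}
becomes $\cosh(v/2)\exp(t^{-1/2}v/2)$, where
$v=\operatorname{arcsinh}(t^{1/2}x)$. Extract the coefficient of
$x^n/2^nn!$, using
\[ \exp(c\operatorname{arcsinh}z)
=1+\sum_{n\geq1}c\prod_{j=1}^{n-1}(c+n-2j)\,\frac{z^n}{n!} \]
with $c=(t^{-1/2}\pm1)/2$.
\end{proof}

Setting $t=1$ recovers the Lefschetz number of \cite[Corollary 4.3]{hr}. For
$n=4$ the polynomial is $1-10t-15t^2$. Since the Betti numbers are $1,22,21$,
the $\sigma$-invariant subspaces have dimensions $1,16,3$, in agreement with
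\cite[Section 4]{hr}.

\end{document}
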